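\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=18mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[$L^p$ concentration of the ambiguity function]{On the $L^p$ concentration of the ambiguity function on centered balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} Nicola proved that Gaussians maximize the $L^2$ norm of the ambiguity function on centered balls. We extend this to every real exponent $p\ge2$ for all large and all small balls, and to all balls when $p$ is close to an even integer or is large. The window may be arbitrary, and the condition $p\ge2$ is optimal. The main tool is a stability estimate for Lieb's inequality which is uniform as $p\to2$.
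\end{abstract}
\maketitle

\section{Statement and proof of the main result}
As in \cite{G}, the short-time Fourier transform of $f\in L^2(\R^d)$ with window $g\in L^2(\R^d)$ is
\[
 V_gf(z)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\dd t,\qquad z=(x,\omega)\in\R^{2d},
\]
and $W$ denotes the Wigner distribution. We write $B_R=\{z\in\R^{2d}:|z|<R\}$ and $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, so that $|V_\varphi\varphi(z)|=e^{-\pi|z|^2/2}$. We study the inequality
\begin{equation}\label{main}
 \int_{B_R}|V_gf(z)|^p\dd z\le\int_{B_R}e^{-p\pi|z|^2/2}\dd z,\qquad \|f\|_{L^2}=\|g\|_{L^2}=1.
\end{equation}

For $R=\infty$ and $p\ge2$ this is Lieb's inequality \cite{L}. When $p>2$ its extremizers are the \emph{matched Gaussians}: pairs of functions of the form $e^{-Qt\cdot t+b\cdot t+c}$ with the same complex symmetric matrix $Q$ (see \cite{L,GNS}). For the fixed window $g=\varphi$, Nicola and Tilli \cite{NT} proved a local version on arbitrary sets of given measure. For $g=f$ and $R<\infty$, maximizers of the left-hand side exist for every $p\ge1$ by \cite{NRT}.

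Answering a question of Gr\"ochenig and Neuhauser, Nicola \cite{N} deduced \eqref{main} for $p=2$, $g=f$ and all $R$ from the Lieb--Ostrover bound \cite{LO}, and observed that it fails for $p=1$. His argument depends on $|V_ff|^2$ being a rescaled Wigner distribution. We treat real exponents.

\begin{theorem}\label{mainteo} For every $d\ge1$ there are $C_d,\delta_d>0$ such that \eqref{main} holds in each of the following cases:
\begin{itemize}
\item[(i)] $p\ge2$ and $pR^2\ge C_d$;
\item[(ii)] $p\ge2$, $|p-2m|\le\delta_d\,m$ for some integer $m\ge1$, and $R>0$ is arbitrary;
\item[(iii)] $p>0$ and $\pi R^2\le d/\lceil p/2\rceil$.
\end{itemize}
In each case, equality occurs exactly when $f$ and $g$ are unimodular multiples of the same time-frequency shift of $\varphi$. If $0<p<2$, then \eqref{main} fails for all large $R$, even with $g=f$.
\end{theorem}

Case (ii) includes $2\le p\le2+\delta_d$, all even $p$, and all $p\ge2+2/\delta_d$. Hence the pairs $(p,R)$ with $p\ge2$ that are not covered lie in a compact subset of $(2,\infty)\times(0,\infty)$. We expect \eqref{main} to hold there too, but we have not proved it. The constants $C_d,\delta_d$ are not explicit.

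\begin{proof}
Throughout, $f,g$ are unit vectors, $c,C$ are positive constants depending only on $d$, and
\[
 q=p/2,\qquad s=\pi|z|^2,\qquad T=\pi R^2,\qquad u=|V_gf|^2,\qquad u_0=e^{-s}.
\]
Integrals are with respect to $\mathrm dz$ unless indicated otherwise. Thus $0\le u\le1$, $\int u=1$ and $\int u_0^q=q^{-d}$. Let $\eps=\eps(f,g)$ be the distance in $L^2\times L^2$ from $(f,g)$ to the set $\mathcal G$ of normalized matched Gaussians, and set
\[
 \Delta(T)=\int_{s<T}(u_0-u),\qquad \eta=1-2^d\int uu_0 .
\]
Call $(p,R)$ \emph{good} if \eqref{main} holds for all $f,g$, with equality only when $u=u_0$. If $u=u_0$, then $|\langle f,g\rangle|^2=u(0)=1$, and the equality case in \cite{N} gives the asserted form of $f,g$. The converse is clear. So in cases (i)--(iii) we must show that $(p,R)$ is good. We use four facts, proved in the next sections.

\begin{itemize}
\item[(a)] We have $\eta\ge0$, with $\eta=0$ only if $u=u_0$. The function $e^TT^{1-d}\Delta(T)$ is nondecreasing, and
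\[
 \Delta(T)\ge\eta\,M(T)\,T^{d-1}e^{-T},
\]
where $M$ is positive, nondecreasing, independent of $f,g$, and $M(T)\to\infty$ as $T\to\infty$.

\item[(b)] If $p\ge1$, $m$ is a positive integer and $(p,\sqrt m\,R)$ is good, then $(mp,R)$ is good.

\item[(c)] There are $\eps_0,\theta_0>0$, depending only on $d$, such that for $1<q\le2$, $0\le\theta\le\theta_0$ and $\eps\le\eps_0$,
\[
 \int u\max(u,\theta)^{q-1}\le\int u_0\max(u_0,\theta)^{q-1}-c(q-1)\eps^2 .
\]

\item[(d)] For $1<q\le2$ and all $f,g$, we have $\int u^q\le q^{-d}-c(q-1)\eps^2$.
\end{itemize}
By (a), $(2,R)$ is always good. Expanding the square and using (d) with $q=2$, we also get
\begin{equation}\label{eta}
 c\,\eps^2+\int(u-u_0)^2\le2^{1-d}\eta\le\eta .
\end{equation}

\emph{Case} (i). Let first $1<q\le2$ and $T\ge1$, and suppose that $\int_{B_R}u^q\ge\int_{B_R}u_0^q$. By (d),
\[
 c(q-1)\eps^2\le\int_{s>T}u_0^q\le CT^{d-1}e^{-T}.
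\]
Since $u\ge u^q$, we also have $\Delta(T)\le\int_{B_R}(u_0-u_0^q)\le(q-1)\int su_0=d(q-1)$. By (a) and \eqref{eta},
\[
 \eps^2M(T)\,T^{d-1}e^{-T}\le C(q-1).
\]
Multiplying the two estimates gives $\eps^4\le C/M(T)$, uniformly in $q$. Hence there is $T_0=T_0(d)$ such that for $T\ge T_0$ we may apply (c) with $\theta=e^{-T}$. This yields
\[
 \int_{B_R}u^q+\theta^{q-1}\int_{s>T}u\le\int u\max(u,\theta)^{q-1}\le\int_{B_R}u_0^q+\theta^{q-1}\int_{s>T}u_0 .
\]
Thus $\Delta(T)=\int_{s>T}(u-u_0)\le0$, and $u=u_0$ by (a). So $(p,R)$ is good for $2\le p\le4$ and $T\ge T_0$. By (b) with $m=\lfloor p/2\rfloor\ge p/4$, it is good whenever $p\ge2$ and $pT\ge4T_0$.

\emph{Case} (iii). Let first $0<q\le1$. By concavity, $u_0^q-u^q\ge qu_0^{q-1}(u_0-u)$. We integrate by parts and use $\Delta(s)\le\Delta(T)e^{T-s}(s/T)^{d-1}$ for $s\le T$, which follows from (a):
\begin{equation}\label{small}
\begin{split}
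 \int_{B_R}(u_0^q-u^q)&\ge q\int_0^Te^{(1-q)s}\Delta'(s)\dd s\\
 &\ge qe^{(1-q)T}\Delta(T)\Bigl(1-(1-q)\int_0^Te^{qr}(1-r/T)^{d-1}\dd r\Bigr).
\end{split}
\end{equation}
The last integral increases with $T$. Integrating the derivative of $-e^{qr}(1-r/d)^d$ gives
\[
 1=\int_0^de^{qr}(1-r/d)^{d-1}(1-q+qr/d)\dd r ,
\]
so the bracket in \eqref{small} is positive for $T\le d$. This proves (iii) for $p\le2$. For $p>2$ apply (b) with $m=\lceil p/2\rceil$, noting that $1\le p/m\le2$.

\emph{Case} (ii). We claim that there is $\delta\in(0,1/2]$ such that $(2q,R)$ is good for $|q-1|\le\delta$ and $T\le4T_0$. For $q\le1$ this follows from \eqref{small}. For $1<q\le2$ we may assume $T\ge d/2$, by (iii). The inequality
\[
 v^q\le(2-q)v+(q-1)v^2=1+q(v-1)+(q-1)(v-1)^2
\]
with $v=u/u_0$, an integration by parts and \eqref{eta} give
\begin{align*}
 \int_{B_R}(u_0^q-u^q)&\ge q\int_0^Te^{-(q-1)s}\Delta'(s)\dd s-(q-1)e^{(2-q)T}\int(u-u_0)^2\\
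 &\ge e^{-(q-1)T}\bigl(\Delta(T)-(q-1)e^T\eta\bigr).
\end{align*}
Since $\Delta(T)\ge c\eta$ for $d/2\le T\le4T_0$, the claim follows. Now let $p\ge2$ and $|p-2m|\le2\delta m$, so that $p/m\ge1$. If $mT\le4T_0$, use the claim and (b). Otherwise $pT\ge4T_0$, and (i) applies.

\emph{Failure for $p<2$.} Let $f$ be the normalization of $\varphi(\cdot-x_0)+\varphi(\cdot+x_0)$. As $|x_0|\to\infty$, locally uniformly in $z$,
\[
 |V_ff(z)|=e^{-s/2}|\cos(2\pi\omega\cdot x_0)|+o(1),\qquad |V_ff(z\pm(2x_0,0))|=\tfrac12e^{-s/2}+o(1).
\]
Since $|\cos|^p\ge\cos^2$, we get $\liminf\int|V_ff|^p\ge(\frac12+2^{1-p})\int u_0^q>\int u_0^q$. It remains to fix a large $x_0$ and let $R\to\infty$.
\end{proof}

\section{Proof of (a) and (b)}
For (a) we start from the observation of \cite{N}. We have $u=W(f)*W(\check g)$, where $\check g(t)=g(-t)$. Hence the symmetric quantum convolution \cite{BDLR} of the projections onto $f$ and $\check g$ is a density operator $\rho$ with $W(\rho)(z)=2^du(\sqrt2\,z)$. Let $\rho_n=\Tr(\rho\Pi_n)$, where $\Pi_n$ projects onto the Hermite functions of degree $n$. By Mehler's formula,
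\[
 \int e^{-\lambda s}u=\sum_{n\ge0}\rho_n\frac{(1-\lambda)^n}{(1+\lambda)^{n+d}},\qquad\lambda>0 .
\]
Taking $\lambda=1$ gives $\eta=\sum_{n\ge1}\rho_n\ge0$. If $\eta=0$, then $\rho=\Pi_0$ and $u=u_0$. Moreover,
\[
 \int_0^\infty e^{-\lambda T}\Delta(T)\dd T=\frac{2}{(1+\lambda)^d}\sum_{n\ge1}\rho_n\sum_{j<n}\frac{(1-\lambda)^j}{(1+\lambda)^{j+1}} .
\]
The last fraction is the Laplace transform of $(-1)^jL_j(2s)e^{-s}$, where $L_j$ is the Laguerre polynomial. The polynomials $K_n(s)=\sum_{j<n}(-1)^jL_j(2s)$ are nonnegative for $s\ge0$. This is Feldheim's inequality (see \cite[Chapter 3]{Le}), and it follows from
\[
 \sum_{n\ge0}K_{n+1}(s)r^n=\frac{e^{2sr/(1+r)}}{1-r^2}=\frac1{\sqrt{1-r^2}}\sum_{j\ge0}\frac{H_j(\sqrt s)^2}{2^jj!}r^j,
\]
where $H_j$ is the Hermite polynomial. Inverting the Laplace transform, we obtain
\[
 e^TT^{1-d}\Delta(T)=\sum_{n\ge1}\rho_nM_n(T),\qquad M_n(T)=\frac2{(d-1)!}\int_0^T(1-s/T)^{d-1}K_n(s)\dd s .
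\]
Each $M_n$ is positive, increasing and unbounded. The same computation, with $\rho$ the projection onto a Hermite function $e_n$ of degree $n$, shows that
\[
 M_n(T)=e^TT^{1-d}\Bigl(\int_{B_R}u_0-\int_{B_{R/\sqrt2}}W(e_n)\Bigr).
\]
The functions $W(e_n)$ are orthonormal, so $M_n(T)\to e^TT^{1-d}\int_{B_R}u_0$ as $n\to\infty$. This limit is positive and unbounded in $T$. Hence $M=\inf_{n\ge1}M_n$ is positive and nondecreasing. Given any bound, all but finitely many $M_n$ exceed it at some fixed $T$, and the others do so for larger $T$. Thus $M(T)\to\infty$, which proves (a).

From now on we identify $L^2(\R^d)$, through the Bargmann transform \cite[Section 3.4]{G}, with the Fock space of entire functions of $w=\sqrt\pi(x-i\omega)$ with norm $\|f\|^2=\int|f(w)|^2e^{-|w|^2}\dd z$. Then $s=|w|^2$, the Gaussian $\varphi$ becomes the constant $1$, and time-frequency shifts become, up to a phase, $U_wg(\zeta)=e^{\zeta\cdot\bar w-s/2}g(\zeta-w)$. Put
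\[
 A_{f,g}(w)=\langle f,U_wg\rangle,\qquad A_0=e^{-s/2},\qquad F_{f,g}=A_{f,g}/A_0 .
\]
Then $u=|A_{f,g}|^2$, $F_{f,1}(w)=f(w)$ and $F_{1,g}(w)=\overline{g(-w)}$. The Moyal identity reads $\int A_{f,g}\overline{A_{h,k}}=\langle f,h\rangle\langle k,g\rangle$.

For (b), write $A_{f,g}(w/\sqrt m)^m=\langle f^{\otimes m},U_{(w,\dots,w)/\sqrt m}\,g^{\otimes m}\rangle$. Apply a unitary change of variables in $\C^{md}$ taking $(w,\dots,w)/\sqrt m$ to $(w,0,\dots,0)$, and expand in an orthonormal basis in the last $(m-1)d$ variables. This gives
\[
 A_{f,g}(w/\sqrt m)^m=\sum_jA_{f_j,g_j}(w),\qquad\sum_j\|f_j\|^2=\sum_j\|g_j\|^2=1 .
\]
Since $\sum_j\|f_j\|\|g_j\|\le1$, Minkowski's inequality in $L^p(B_{\sqrt mR})$ and a rescaling prove \eqref{main} for $(mp,R)$. In case of equality, each nonzero term is extremal after normalization, so $|A_{f_j,g_j}|=\|f_j\|\|g_j\|A_0$. Then $u\le u_0$ everywhere, and therefore $u=u_0$. This proves (b).

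\section{Proof of (c)}
Let $\psi_q(v)=(v^{q-1}-1)/(q-1)$, $\psi_1=\log$, and $\Phi(v)=v\,\psi_q(\max(v,\theta))$. Since $\int u=\int u_0$, the claim is that $\int(\Phi(u)-\Phi(u_0))\le-c\eps^2$. If it is false, there is a sequence of data $(f,g,q,\theta)$ with
\begin{equation}\label{contra}
 0<\eps\to0,\qquad\theta\to0,\qquad q\to q_*\in[1,2],\qquad\liminf\eps^{-2}\int(\Phi(u)-\Phi(u_0))\ge0 .
\end{equation}
We omit the index of the sequence and put $\Phi_*(v)=v\psi_{q_*}(v)$.

\emph{Normalization.} Normalized Gaussians tend weakly to zero when their parameters leave every compact set, so the distance to $\mathcal G$ is attained when $\eps<1$. We may apply one metaplectic operator to both $f$ and $g$, and separate time-frequency shifts and phases to each. These operations act transitively on $\mathcal G$ and change $u$ by a measure-preserving affine map. So we may assume that a nearest pair is $(1,1)$.

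Matched Gaussians in the Fock space are exponentials of quadratic polynomials with the same quadratic part. Orthogonality to the tangent space of $\mathcal G$ at $(1,1)$ therefore gives
\begin{equation}\label{orth}
 f=\alpha+\eps h,\quad g=\alpha'+\eps k,\qquad\alpha,\alpha'>0,\qquad h_0=k_0=h_1=k_1=h_2+k_2=0,
\end{equation}
where $h_n,k_n$ are the homogeneous components of degree $n$. From $\eps^2=4-2\alpha-2\alpha'$ we get $\|h\|^2+\|k\|^2\to1$ and $2(1-\alpha\alpha')/\eps^2\to1$. Along a subsequence, $h\to h_*$ and $k\to k_*$ weakly, hence locally uniformly. Let $\nu=\|h_*\|^2+\|k_*\|^2\le1$.

Write $A_{f,g}=A_0+Z$ and $Z=\eps Z_1+\eps^2Z_2$, where
\[
 Z_1=A_0\bigl(\alpha'h(w)+\alpha\overline{k(-w)}\bigr),\qquad Z_2=A_{h,k}-\eps^{-2}(1-\alpha\alpha')A_0 .
\]
Then $\|Z\|_\infty\le2\eps$, $\|Z\|_2/\eps\to1$, and $Z_2\to A_{h_*,k_*}-A_0/2$ weakly in $L^2$. Also $Z/\eps\to Z_*=A_0H$ locally uniformly, where $H=h_*(w)+\overline{k_*(-w)}$ and $\|Z_*\|_2^2=\nu$. Define $\mathcal R$ by
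\[
 \Phi(u)-\Phi(u_0)=2\Phi'(u_0)A_0\re Z+\mathcal R .
\]

\emph{The linear term and the inner region.} The spherical means of $Z_1$ vanish, and $|\Phi'(u_0)|\le1+s$. Hence
\begin{equation}\label{lin}
 \eps^{-2}\int2\Phi'(u_0)A_0\re Z\to-\mu+2\re\int\Phi_*'(u_0)A_0A_{h_*,k_*},
\end{equation}
where $\mu=\int\Phi_*'(u_0)u_0=(q_*^{1-d}-1)/(q_*-1)$, read as $1-d$ if $q_*=1$. For fixed $L>1$, Taylor's formula gives
\begin{equation}\label{inner}
 \eps^{-2}\int_{s\le L}\mathcal R\to\int_{s\le L}\mathcal R_*,\qquad\mathcal R_*=\Phi_*'(u_0)|Z_*|^2+2u_0\Phi_*''(u_0)(\re Z_*)^2 .
\end{equation}

\emph{The outer region.} Let $v_L=2e^{-L}$. We show that, with $C$ independent of $L$,
\begin{equation}\label{outer}
 \int_{s>L}\mathcal R\le\bigl(\psi_q(v_L)+Cv_L^{q-1}\bigr)\int_{s>L}|Z|^2+o(\eps^2).
\end{equation}
Eventually $\theta\le v_L$, and $(A_0+|Z|)^2\le v_L$ for $s>L$. Split $\Phi(v)=\widetilde\Phi(v)+\theta^{q-1}(v-\theta)_+$. The function $\widetilde\Phi$ is $C^1$, with $\widetilde\Phi''(v)=qv^{q-2}\mathbf 1_{v>\theta}$, and
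\[
 \widetilde\Phi'(v)+2v\widetilde\Phi''(v)\le\psi_q(v_L)+5v_L^{q-1},\qquad 0<v\le v_L .
\]
By Taylor's formula for $r\mapsto\widetilde\Phi(|A_0+rZ|^2)$, its contribution to $\mathcal R$ is at most $(\psi_q(v_L)+5v_L^{q-1})|Z|^2$.

If $\theta>0$, write $\theta=e^{-T}$, so that $T\to\infty$. Since $u=u_0+2A_0\re Z+|Z|^2$, the second part of $\Phi$ contributes at most
\[
 v_L^{q-1}\bigl(|Z|^2+\mathcal K\bigr),\qquad\mathcal K=\bigl(2A_0|Z|-|u_0-\theta|\bigr)_+ .
\]
For $|s-T|\ge1$ we have $|u_0-\theta|\ge u_0/2$, so $\mathcal K\le2|Z|^2$. For $|s-T|<1$ we have $|u_0-\theta|\ge u_0|s-T|/2$, so
\[
 \mathcal K\le u_0\bigl(2\eps G(\sigma)-|s-T|/2\bigr)_++2\eps^2A_0|Z_2|,\qquad G(\sigma)=\sup_{0\le r\le\sqrt{T+1}}\bigl(|h(r\sigma)|+|k(-r\sigma)|\bigr),
\]
where $\sigma=w/|w|$. By the Cauchy--Schwarz inequality, the second term has integral $o(\eps^2)$ over the shell $|s-T|<1$. Integrating the first term in $s$, we bound its integral by $C\eps^2T^{d-1}e^{-T}\int G^2\dd\sigma$.

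The Hardy--Littlewood radial maximal inequality for $H^2$ of a disc, applied on each complex line through the origin, gives
\[
 \int G^2\dd\sigma\le C\int\bigl(|h(r\sigma)|^2+|k(r\sigma)|^2\bigr)\dd\sigma,\qquad r^2\ge T+1 .
\]
We average this over $T+1\le r^2\le T+2$. Since $h(w)$ and $\overline{k(-w)}$ are orthogonal on spheres, we find
\[
 \eps^2T^{d-1}e^{-T}\int G^2\dd\sigma\le C\eps^2\int_{s>L}|Z_1|^2=C\int_{s>L}|Z|^2+o(\eps^2).
\]
This proves \eqref{outer}.

\emph{Conclusion.} As $L\to\infty$, the quantity $\psi_{q_*}(v_L)+Cv_L^{q_*-1}$ tends to $-1/(q_*-1)\in[-\infty,\mu)$. So there is a real $\mu'<\mu$ that bounds it from above for all large $L$. Adding \eqref{lin}--\eqref{outer} and then letting $L\to\infty$, we obtain
\begin{equation}\label{limsup}
 \limsup\eps^{-2}\int(\Phi(u)-\Phi(u_0))\le\mathcal Q-(\mu-\mu')(1-\nu),
\end{equation}
where
\[
 \mathcal Q=-\mu\nu+2\re\int\Phi_*'(u_0)A_0A_{h_*,k_*}+\int\mathcal R_* .
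\]
To compute $\mathcal Q$ we drop the stars and assume first that $q>1$. Let $y=1/q\ge1/2$ and $\nu_n=\|h_n\|^2+\|k_n\|^2$, and let $\gamma$ be the mean with respect to $q^de^{-qs}\dd z$. Then
\[
 \mathcal Q=\frac{y^d}{1-y}\Bigl(-\nu+2\re\gamma(F_{h,k})+q\gamma(|H|^2)+(q-1)\re\gamma(H^2)\Bigr),
\]
and
\[
 \gamma(|H|^2)=\sum_ny^n\nu_n,\qquad\gamma(H^2)=2\sum_n(-y)^n\langle h_n,k_n\rangle,\qquad\gamma(F_{h,k})=\sum_n(1-y)^n\langle h_n,k_n\rangle .
\]
(The last identity holds for all $h,k$, as one checks on exponentials of linear forms.) Therefore
\[
 \mathcal Q=-y^d\sum_{n\ge2}\Bigl[(1+y+\dots+y^{n-2})\nu_n-2\bigl((1-y)^{n-1}+(-1)^ny^{n-1}\bigr)\re\langle h_n,k_n\rangle\Bigr].
\]
For $n=2$ the bracket equals $2\nu_2$, by \eqref{orth}. For $n\ge3$ it is at least $(1+y)\nu_n-\nu_n\ge\nu_n/2$. Hence $\mathcal Q\le-2^{-d-1}\nu$. The same bound holds for $q=1$: keep $h,k$ fixed and let $q\downarrow1$ in the definition of $\mathcal Q$, using monotone and dominated convergence. Thus the right-hand side of \eqref{limsup} is negative, contradicting \eqref{contra}.

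\section{Proof of (d)}
Estimate (c) with $\theta=0$ gives (d) for $\eps\le\eps_0$. As in \cite{BE}, it remains to treat pairs far from $\mathcal G$. We reduce them to the case $\eps=\eps_0$, as is done by a flow in \cite{DEFFL}, but we use the following lemma instead. The device of summing second variations over a family of directions is familiar, for example, from \cite{FL}.

\begin{lemma}\label{nolocal} Let $1<q<\beta$, and let $\mathcal P_n$ be the space of polynomials of degree at most $n$. If $(f,g)$ is a local maximizer of
\[
 J_\beta(f,g)=\int|F_{f,g}|^{2q}e^{-\beta s}
\]
among pairs of unit vectors in $\mathcal P_n$, then $f$ and $g$ are constant.
\end{lemma}
\begin{proof}
Let $a_j=\partial/\partial\zeta_j$, whose adjoint is multiplication by $\zeta_j$, and let $N=\sum_ja_j^*a_j$. Both $a_j$ and $N$ preserve $\mathcal P_n$. The function $F(w)=F_{f,g}(w)=\langle f(\cdot+w),g(\cdot-w)\rangle$ is a nonzero polynomial in $w,\bar w$, and this formula gives
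\begin{gather*}
 F_{a_jf,g}=\partial_jF,\qquad F_{f,a_jg}=-\bar\partial_jF,\\
 F_{Nf,g}+F_{f,Ng}=(w\cdot\partial+\bar w\cdot\bar\partial-2\,\partial\cdot\bar\partial)F .
\end{gather*}
Let $\E$ be the mean with respect to the probability measure proportional to $|F|^{2q}e^{-\beta s}\dd z$. Since $|\cdot|^{2q}$ is $C^2$, we may differentiate $J_\beta(f,g)/(\|f\|\|g\|)^{2q}$ twice. The first variation gives, for $h,k\in\mathcal P_n$,
\begin{equation}\label{first}
 \E[F_{h,g}/F]=\langle h,f\rangle,\qquad\E[F_{f,k}/F]=\langle g,k\rangle .
\end{equation}
For $h\perp f$, $k\perp g$ and $X=(F_{h,g}+F_{f,k})/F$, the second variation gives
\begin{equation}\label{second}
 q\,\E|X|^2+(q-1)\re\E[X^2]+2\re\E[F_{h,k}/F]\le\|h\|^2+\|k\|^2 .
\end{equation}

Put $\xi=\partial F/F$, $\chi=-\bar\partial F/F$, $b_j=\langle a_jf,f\rangle$ and $b_j'=\langle a_jg,g\rangle$. By \eqref{first}, $\E\xi=b$ and $\E\chi=\overline{b'}$. Define
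\begin{align*}
 P&=\E|\xi-b|^2+\E|\chi-\overline{b'}|^2,& P_0&=|b|^2+|b'|^2,\\
 D&=2\re\E[(\xi-b)\cdot(\chi-\overline{b'})],& D_0&=2\re(b\cdot\overline{b'}),\\
 \kappa&=-2\re\E[\partial\cdot\bar\partial F/F],&\mathcal N&=\langle Nf,f\rangle+\langle Ng,g\rangle .
\end{align*}
Apply \eqref{second} with $h=\tau(a_j-b_j)f$ and $k=\pm\tau(a_j-b_j')g$. Averaging over $\tau\in\{1,i\}$ and summing over $j$, we get
\begin{equation}\label{sum}
 qP+\vartheta\bigl((q-1)D+\kappa-D_0\bigr)\le\mathcal N-P_0
\end{equation}
for $\vartheta=\pm1$, hence for all $\vartheta\in[-1,1]$.

Next, \eqref{first} with $h=Nf$ and $k=Ng$ gives $\mathcal N=\kappa+\re\E[(w\cdot\partial+\bar w\cdot\bar\partial)F/F]$. Integration by parts and differentiation give, respectively,
\begin{gather*}
 \int e^{-\beta s}(w\cdot\partial+\bar w\cdot\bar\partial)|F|^{2q}=\frac2\beta\int e^{-\beta s}\,\partial\cdot\bar\partial|F|^{2q},\\
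 \partial\cdot\bar\partial|F|^{2q}=|F|^{2q}\Bigl(q^2|\xi-\bar\chi|^2+2q\re\bigl(\partial\cdot\bar\partial F/F+\xi\cdot\chi\bigr)\Bigr).
\end{gather*}
Therefore
\[
 \mathcal N=\kappa+\frac1\beta\Bigl(q(P+P_0)-(q-1)(D+D_0)-\kappa\Bigr).
\]
Substitute this into \eqref{sum} with $\vartheta=1-1/\beta$. The terms in $\kappa$ cancel, leaving
\[
 (q-1)(P+D)+(1-q/\beta)(P+P_0-D_0)\le0 .
\]
Since $|D|\le P$ and $D_0\le P_0$, we conclude that $P=0$. Thus $\partial_jF=b_jF$. As $F$ is a nonzero polynomial, $b_j=0$, so $F_{a_jf,g}=0$ and $a_jf=0$ for every $j$. The same argument applies to $g$.
\end{proof}

Now let $f,g\in\mathcal P_n$ satisfy $\eps(f,g)>\eps_0$, and let $\beta>q$. Maximize $J_\beta$ over the compact set of pairs of unit vectors in $\mathcal P_n$ with $\eps\ge\eps_0$. Constant pairs have $\eps=0$, so by Lemma~\ref{nolocal} the maximum is attained where $\eps=\eps_0$. For every pair we have $J_\beta\le\int u^q$. Applying (c) with $\theta=0$ to the maximizer, we get
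\[
 J_\beta(f,g)\le q^{-d}-c(q-1)\eps_0^2 .
\]
Letting $\beta\downarrow q$ gives the same bound for $\int u^q$. By density, it holds for all pairs with $\eps>\eps_0$. Since always $\eps\le2$, this proves (d).

\medskip
\textit{Remark.} Dividing (d) by $q-1$ and letting $q\downarrow1$ gives $-\int u\log u\ge d+c\,\eps^2$. This is a quantitative form of Lieb's entropy inequality \cite{L}, whose equality cases were recently established in \cite{GNS}.

\end{document}
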